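\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CV}{\mathrm{CV}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\internal}{\mathrm{internal}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gfd}{gfd}

\begin{document}

\title[Tree models in positive characteristic]{On the ideals of
equivariant tree models in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Kuttler proved that, in characteristic zero, the ideal of an
equivariant tree model is the sum of the ideals of its flattenings at
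vertices, and that it can be written down from the ideals of stars. We
extend these theorems to all characteristics above an explicit bound,
which depends only on the number of states and the valency of a vertex.
It is independent of the size of the tree, of the group and of the spaces
at the leaves. For at most two states and arbitrary valencies, the
flattening theorem holds precisely when the characteristic is not $2$. In
general a bound is needed, and it cannot be polynomial in the number of
states: in every characteristic $p$ the flattening theorem fails for a
model with $O(\log^2 p)$ states on the quartet tree. It also fails for a
general Markov model on a trivalent tree.
\end{abstract}

\maketitle

\section{Set-up and theorems} \label{sec:Setup}

A phylogenetic tree model is a parameterised family of tensors, namely the
joint distributions of the characters observed at the leaves of a tree.
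Polynomials that vanish on this family are used to tell trees apart. They
can be computed directly only for very small trees, so one wants to
assemble them from the equations for stars. Draisma and Kuttler \cite{DK}
showed that this is always possible in characteristic zero. Their proof
averages over general linear groups, and so it does not apply modulo a
prime. This paper studies what happens there.

Throughout, $K$ is an algebraically closed field of characteristic $p>0$
and $G$ is a finite group. Trees are finite and have at least one
\emph{internal} vertex, that is, a vertex of valency at least two.

\begin{de}
A \emph{$G$-spaced tree} is a tree $T$ with a finite-dimensional
$KG$-module $V_x$ at each vertex $x$, and with a non-empty $G$-stable basis
$B_q$ of $V_q$ at each $q \in \internal(T)$. The elements of $B_q$ are the
\emph{states} at $q$. We write $L(T)$ for the tensor product of the modules
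at the leaves.
\end{de}

In \cite{DK} the leaves also carry bilinear forms. These do not enter the
following definition, so we omit them.

\begin{de}
Choose a tensor in $(V_x \otimes V_y)^G$ for each edge $\{x,y\}$, take the
tensor product, and contract it at each internal vertex $q$ with
$\sum_{b \in B_q} b^* \otimes \cdots \otimes b^*$. The \emph{equivariant
model} $\CV(T) \subseteq L(T)^G$ is the Zariski closure of the set of all
tensors obtained in this way. For $G=\{1\}$ it is the \emph{general Markov
model}.
\end{de}

Let $Q$ be a connected set of internal vertices. The \emph{flattening}
$\flat_Q T$ is obtained by collapsing each component of $T-Q$ to a leaf,
which carries the tensor product of the modules at the leaves of $T$ in
that component. Then $L(\flat_Q T)=L(T)$ and
$\CV(T) \subseteq \CV(\flat_Q T)$. For $Q=\{q\}$ we get a star $\flat_q T$.
The flattening theorem of \cite{DK} says that
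\begin{equation} \label{eq:F} \tag{F}
I(\CV(T))=\sum_{q \in \internal(T)} I(\CV(\flat_q T))
\end{equation}
in characteristic zero. Reducing this identity modulo $p$ deals with one
tree at a time, and the excluded primes may grow with the tree. Our first
theorem gives a single bound for infinitely many trees.

\begin{thm} \label{thm:Uniform}
Let $k \geq 1$ and $m \geq 2$, put $n:=(2k)^m+2mk^2$, and suppose that
\[ p>4k\,m^{2^n+1}. \]
Then \eqref{eq:F} holds for every finite group $G$ and every $G$-spaced
tree whose internal vertices have at most $k$ states and valency at most
$m$.
\end{thm}

The bound is large because it uses no information about the equations of
stars. The next theorem gives a bound that is linear in the degrees of
these equations and their syzygies, and it also gives generators.

Suppose that $p \nmid |G|$. For a $G$-module $C$ and an irreducible module
$\omega$ put $C_\omega:=\Hom_G(\omega,C)$. Then
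$\Hom_G(C,L)=\bigoplus_\omega \Hom(C_\omega,L_\omega)$, and we call the
components of an equivariant map its \emph{blocks}.

\begin{de}
A \emph{bond} on an edge $e$ is a self-dual $G$-module $C_e$ that contains
a copy of $V_q$ for each internal end $q$ of $e$. Unless stated otherwise
we take the smallest one. For $q \in \internal(T)$ let
\[ X_q \subseteq W_q:=\Bigl(\bigotimes_{e \ni q} C_e\Bigr)^G \]
be the model of the star with centre $q$ whose leaves carry the modules
$C_e$. Put
\[ \rho_q:=\sum_{e \ni q}\bigl(\max_\omega \dim C_{e,\omega}-1\bigr), \]
and let $D_q$ be the least integer $D \geq 2$ such that, for all $i$, the
space $\Tor_i^{K[W_q]}(K[X_q],K)$ is zero in degrees greater than $Di$.
\end{de}

If all vertices carry the same module, then $X_q$ is the model of the
substar of $T$ around $q$. If $I(X_q)$ has a Gr\"obner basis in degrees at
most $D$, where $D \geq 2$, then $D_q \leq D$. This follows from the Taylor
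resolution of the initial ideal and the semicontinuity of Betti numbers.

\begin{thm} \label{thm:Local}
Let $T$ be a $G$-spaced tree, and suppose that $p \nmid |G|$.
\begin{enumerate}
\item Suppose that for each $q \in \internal(T)$ either $p>\rho_q D_q$ or
$V_q$ is multiplicity-free. Then \eqref{eq:F} holds.
\item Suppose that $p>2\max(\rho_q,1)D_q$ for each $q \in \internal(T)$.
Then the ideal of $\CV(T)$ in $K[L(T)^G]$ is generated by the following
polynomials in $\Psi \in L(T)^G$:
\begin{enumerate}
\item for each edge $e$ and each $\omega$, the minors of size
$\dim C_{e,\omega}+1$ of the $\omega$-block of $\Psi$, where $\Psi$ is
viewed as an equivariant map across $e$;
\item the polynomials $f\bigl((\bigotimes_{e \ni q} \psi_e)\Psi\bigr)$,
where $q$ is internal, $f$ runs through generators of $I(X_q)$, and
$\psi_e$ runs through the equivariant maps from the leaf module of
$\flat_q T$ on $e$ to $C_e$.
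\end{enumerate}
\end{enumerate}
\end{thm}

The bound in Theorem \ref{thm:Uniform} implies the inequalities in (2). For
two states we can determine the exact range of characteristics, with no
condition on the valencies.

\begin{thm} \label{thm:Two}
The identity \eqref{eq:F} holds for all finite groups $G$ and all
$G$-spaced trees with at most two states at each internal vertex if and
only if $p \neq 2$.
\end{thm}

One might hope that \eqref{eq:F} always holds when $p \nmid |G|$, or at
least when $p$ exceeds the number of states. Both statements are false.

\begin{thm} \label{thm:Fail}
Let $p$ be any prime.
\begin{enumerate}
\item There is an abelian group $G$ of order prime to $p$ such that
\eqref{eq:F} fails for a trivalent $G$-spaced tree with four leaves. Both
internal vertices have $O(\log^2 p)$ states, which form two orbits.
\item Let $d:=p$ if $p$ is odd and $d:=4$ if $p=2$, and let $k>d$. Then
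\eqref{eq:F} fails for the general Markov model on a trivalent tree with
$3d$ leaves and with $K^k$ at every vertex.
\end{enumerate}
\end{thm}

\begin{re}
By Theorems \ref{thm:Uniform} and \ref{thm:Fail}(1), the best possible
bound on $p$ for trivalent trees with at most $k$ states lies between
$\exp(c\sqrt{k})$ and $\exp\exp(O(k^3))$ for large $k$, where $c>0$ is a
constant. We have not closed this gap. Nor do we know whether the
dependence on $m$ can be removed for $k \geq 3$.
\end{re}

For the general Markov model, \eqref{eq:F} was conjectured by Allman and
Rhodes \cite[Conjecture 5]{AR}, who proved a set-theoretic version. Theorem
\ref{thm:Fail}(2) shows that this conjecture becomes false in each positive
characteristic. Recently the theorem of \cite{DK} was used in \cite{HPSS}
to find the ideals of complex tree tensor network varieties, extending
\cite{LW}. If all internal modules are multiplicity-free, then only tori
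are involved, and \eqref{eq:F} is essentially an instance of Sullivant's
toric fibre product \cite{SS,Su}, which works over any field. Set-theoretic
results that are uniform in the valency were obtained for abelian $G$ in
\cite{DE}.

The use of good filtrations in place of averaging goes back to Donkin
\cite{Do}; see also \cite{DM}. The closest work that we know in positive
characteristic is that of L\H{o}rincz \cite{Lo}. It transfers good
filtrations and equations from a subvariety of a small representation to
its saturation in a larger one, which in our language is the step of
enlarging the leaves of one star.

Section \ref{sec:Models} spells out the theorems for the usual models. In
Section \ref{sec:Multiplying} we collect facts on good filtrations and
adapt the multiplication theorem of \cite{DK}. Theorems \ref{thm:Uniform}
and \ref{thm:Local} are proved in Section \ref{sec:Proofs}, Theorem
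\ref{thm:Two} in Section \ref{sec:Two}, and Theorem \ref{thm:Fail} in
Sections \ref{sec:Abelian} and \ref{sec:Markov}.

\section{Relevance to the models of phylogenetics} \label{sec:Models}

In applications all vertices carry the same permutation module. There is
then one star for each valency, and the hypotheses of Theorem
\ref{thm:Local} concern these stars only.

\begin{ex}\
\begin{enumerate}
\item For the Jukes--Cantor model and the two Kimura models the module is
multiplicity-free. So \eqref{eq:F} holds on all trees, for $p \geq 5$ in
the first case and for $p \geq 3$ in the other two.
\item For the binary general Markov model, \eqref{eq:F} holds on all trees
for $p \geq 3$.
\item For the strand symmetric model, \eqref{eq:F} holds on all trivalent
trees for $p>3D$, where $D$ is the number $D_q$ for its star with three
leaves.
\item For the four-state general Markov model the corresponding condition
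is $p>9D$. For $p=3$ the identity fails on a trivalent tree with nine
leaves.
\end{enumerate}
\end{ex}

\section{Good filtrations and varieties of matrices}
\label{sec:Multiplying}

Let $H$ be a product of general linear groups and let $U$ be a maximal
unipotent subgroup. All $H$-modules below are direct sums of
finite-dimensional rational modules. Write $\Delta(\lambda)$ for the Weyl
modules. A module is \emph{good} if it has a filtration by duals of Weyl
modules. The \emph{good filtration dimension} $\gfd M$ is the least
$j \geq 0$ such that $\Ext^i_H(\Delta(\lambda),M)=0$ for all $\lambda$ and
all $i>j$. We use the following standard facts.

\begin{enumerate}
\item[(G1)] A module $M$ is good if and only if $\gfd M=0$, and then
$H^1(H,M)=0$ \cite[II.4.16]{Ja}.
\item[(G2)] Symmetric powers of the natural modules and of their duals are
good. Tensor products of good modules are good \cite[II.4.21]{Ja}. More
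generally, $\gfd(M \otimes N) \leq \gfd M+\gfd N$ \cite[3.4]{FP}.
\item[(G3)] Let $M$ be good. A homomorphism $M \to N$ is surjective with
good kernel if and only if $M^U \to N^U$ is surjective, and then $N$ is
good; see \cite[Section 2.4]{Lo}. We call such a map a \emph{good
surjection}.
\end{enumerate}

Hence compositions and tensor products of good surjections are good
surjections. If a good surjection $M \to N$ factors through a good module
$M'$, then $M' \to N$ is a good surjection. If $H=H_0 \times H'$, then
taking $H'$-invariants is exact on good modules, and it sends a dual Weyl
module to a dual Weyl module of $H_0$ or to zero. It therefore sends good
surjections for $H$ to good surjections for $H_0$.

We also need the fundamental theorems of invariant theory, which hold in
all characteristics \cite[Section 3]{DP}. For vector spaces $C,L,L'$, the
pull-back along composition
\[ K[\Hom(L',L)] \to K[\Hom(C,L) \times \Hom(L',C)]^{\GL(C)} \]
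is surjective, and its kernel is generated by the minors of size
$\dim C+1$. Take $L'=K^s$ and pass to the part that is multilinear in the
$s$ columns. We find that
\begin{equation} \label{eq:FFT}
(L^*)^{\otimes s} \to
\bigl((C^*)^{\otimes s} \otimes K[\Hom(C,L)]\bigr)^{\GL(C)}
\end{equation}
is surjective, and that its kernel is spanned by the antisymmetrisations of
pure tensors over $\dim C+1$ positions.

Now assume that $p \nmid |G|$, and let $C,L,L'$ be $G$-modules. Put
$M:=\Hom_G(C,L)$, $M':=\Hom_G(L',C)$ and
$H:=\GL(C)^G=\prod_\omega \GL(C_\omega)$. For subvarieties $Y \subseteq M$
and $Y' \subseteq M'$, let $Y \cdot Y'$ be the closure of the set of
compositions.

\begin{thm} \label{thm:YY}
If $Y$ and $Y'$ are closed and $H$-stable, and their ideals are good
$H$-modules, then $I(Y \cdot Y')=I(Y \cdot M')+I(M \cdot Y')$.
\end{thm}

\begin{proof}
We follow \cite{DK}, replacing the Reynolds operator by the vanishing of a
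cohomology group. The inclusion $\supseteq$ is clear. Put
$J:=I(Y) \otimes K[M']$ and $J':=K[M] \otimes I(Y')$. Then
$J \cap J'=I(Y) \otimes I(Y')$ is good, so $H^1(H,J \cap J')=0$ and hence
$(J+J')^H=J^H+(J')^H$. The pull-back of any $f \in I(Y \cdot Y')$ is
therefore a sum $h+h'$ with $h \in J^H$ and $h' \in (J')^H$. By the
fundamental theorem, applied in each block, $h$ is the pull-back of a
polynomial $g$. Then $g \in I(Y \cdot M')$ and $f-g \in I(M \cdot Y')$.
\end{proof}

The next two lemmas will be used to verify that ideals are good. For a
single group $\GL_l$ with $p>l$ the first is due to Parker \cite{Pa}. For
the reduction to divided powers compare \cite{To}.

\begin{lm} \label{lm:gfd}
Let $H=\prod_e H_e$ with $H_e=\prod_\omega \GL_{l_{e,\omega}}$, and put
$\rho:=\sum_e (\max_\omega l_{e,\omega}-1)$. If an $H$-module $M$ is
polynomial of degree $d$ for each $H_e$, then
$\gfd M \leq \rho \lfloor d/p \rfloor$.
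\end{lm}

\begin{proof}
For a dominant weight $\lambda$ of $\GL_l$ put
$n(\lambda):=\sum_{i<j} \lceil (\lambda_i-\lambda_j+j-i)/p \rceil$, so that
$n(\lambda) \geq n(0)$. The strong linkage principle has the following
consequences for the simple modules $L(\nu)$
\cite[II.6.6, II.6.13, II.6.20]{Ja}. If $L(\nu)$ is a composition factor of
$\Delta(\lambda)$, then $n(\nu) \leq n(\lambda)$. If
$\Ext^i(\Delta(\mu),L(\nu)) \neq 0$, then $i \leq n(\nu)-n(\mu)$.

So all simple modules have finite $\gfd$. Moreover, the divided power
$\Gamma^{pw}(K^l)=\Delta(pw,0,\ldots,0)$ has $\gfd$ at most
$n(pw,0,\ldots,0)-n(0)=(l-1)w$. For $a=pw+b$ with $0 \leq b<p$ we have
$\binom{a}{b} \equiv 1 \bmod p$. Hence $\Gamma^a$ is a direct summand of
$\Gamma^{pw} \otimes \Gamma^b$, where $\Gamma^b \cong S^b$ is good. This
gives
\[ \gfd \Gamma^a(K^l) \leq (l-1)\lfloor a/p \rfloor. \]

The category of modules in the lemma has finitely many simple objects, so
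$\gfd$ has a finite maximum $j$ on it. The functors
$\Ext^j(\Delta(\lambda),-)$ are right exact on this category, so the
maximum is attained by one of its projective generators. These are the
tensor products of divided powers of natural modules whose degrees add up
to $d$ for each $e$. Now apply (G2).
\end{proof}

\begin{lm} \label{lm:Complex}
Let $\cdots \to F_1 \to F_0$ be a bounded complex of $H$-modules. Suppose
that $\gfd F_j \leq j-1$ and $\gfd H_j(F) \leq j$ for all $j \geq 1$. Then
the image of $F_1 \to F_0$ is good.
\end{lm}

\begin{proof}
Let $B_j \subseteq Z_j \subseteq F_j$ be the boundaries and the cycles. We
show that $\gfd B_j \leq j$ by descending induction. If this holds for some
$j \geq 1$, then $\gfd Z_j \leq j$. The sequence
$0 \to Z_j \to F_j \to B_{j-1} \to 0$ then gives $\gfd B_{j-1} \leq j-1$.
\end{proof}

\section{Proofs of the main results} \label{sec:Proofs}

Until Lemma \ref{lm:Modular} we assume that $p \nmid |G|$, and we take
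ideals inside $K[L(T)^G]$. We allow arbitrary bonds, so that flattenings
and branches of $T$ can keep the bonds of $T$. For an internal vertex $q$
put $E_q:=W_q^*$ and $H_q:=\prod_{e \ni q} H_e$, where $H_e:=\GL(C_e)^G$.
This group stabilises $X_q$.

\begin{de}
The vertex $q$ is \emph{good} if, for every $d$, the multiplication map
$E_q^{\otimes d} \to K[X_q]_d$ is a good surjection of $H_q$-modules.
\end{de}

By (G3) this means that every highest weight vector in $K[X_q]$ comes from
a multilinear one, as in the symbolic method of classical invariant theory.
We first show that this local condition implies \eqref{eq:F}, and then that
it holds under our hypotheses.

Fix $q$, a set $\mathcal{E}$ of edges at $q$, and $G$-modules $L_e$ for
$e \in \mathcal{E}$. Define $Z$ like $W_q$, but with $L_e$ in place of
$C_e$ for $e \in \mathcal{E}$. Put
\[ H':=\prod_{e \in \mathcal{E}} H_e, \qquad
P:=\bigotimes_{e \in \mathcal{E}} K[\Hom_G(C_e,L_e)]. \]

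\begin{lm} \label{lm:Leaves}
Pull-back along $W_q \times \prod_{e \in \mathcal{E}} \Hom_G(C_e,L_e) \to Z$
gives a surjection
\[ (Z^*)^{\otimes d} \to (E_q^{\otimes d} \otimes P)^{H'}, \]
which splits as a map of modules for the remaining factors of $H_q$. The
image of its kernel in $K[Z]_d$ lies in the ideal generated by the minors
of size $\dim C_{e,\omega}+1$ of the $\omega$-blocks across the edges
$e \in \mathcal{E}$.
\end{lm}

\begin{proof}
We have $E_q=\bigoplus_{(\omega_e)} J_{(\omega_e)} \otimes
\bigotimes_e C_{e,\omega_e}^*$, where $J_{(\omega_e)}$ is the dual of
$(\bigotimes_e \omega_e)^G$. There is a similar formula for $Z^*$. Expand
the tensor powers and collect the factors with the same pair $(e,\omega)$.
The map becomes a direct sum of tensor products of identity maps and maps
\eqref{eq:FFT}. The remaining factors of $H_q$ act only where the map is
the identity. An antisymmetrisation in the kernel of \eqref{eq:FFT}
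contributes multiples of the stated minors.
\end{proof}

The next proposition passes from single vertices to whole trees. It puts no
further condition on $p$, and this is why our bounds do not grow with the
tree.

\begin{prop} \label{prop:Branch}
Suppose that all internal vertices of $T$ are good. Let $x$ be a leaf, on
the edge $e_0$, with $V_x \cong C_{e_0}$. Then $I(\CV(T))$ is a good
$H_{e_0}$-module.
\end{prop}

\begin{proof}
We use induction on the number of internal vertices. Let $q$ be the
neighbour of $x$ and let $\mathcal{E}$ be the set of the other edges at
$q$. Let $L_e$ be the leaf module of $\flat_q T$ on $e$, so that
$Z=L(T)^G$.

For $e \in \mathcal{E}$ define $Y_e \subseteq \Hom_G(C_e,L_e)$ as follows.
If $e$ ends in a leaf, then $Y_e$ is the whole space. Otherwise $Y_e$ is
the model of the branch of $T$ at $q$ that contains $e$, with $q$ turned
into a leaf carrying $C_e^*$. In both cases $I(Y_e)$ is a good
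$H_e$-module, in the second case by induction. So
$P \to \bar P:=\bigotimes_e K[Y_e]$ is a good surjection.

Since $V_q$ is a direct summand of $C_e$, every equivariant map out of
$V_q$ factors through $C_e$. Hence $\CV(T)$ is the closure of the image of
$X_q \times \prod_e Y_e$. Consider the maps
\[ (Z^*)^{\otimes d} \to (E_q^{\otimes d} \otimes P)^{H'}
\to (K[X_q]_d \otimes \bar P)^{H'}. \]
The first is a good surjection of $H_{e_0}$-modules by Lemma
\ref{lm:Leaves}. So is the second, because it is obtained by taking
$H'$-invariants in a tensor product of good surjections. The composition
factors through $K[Z]_d$, which is good by (G2). Therefore
$K[Z]_d \to (K[X_q]_d \otimes \bar P)^{H'}$ is a good surjection, and its
kernel is $I(\CV(T))_d$.
\end{proof}

\begin{prop} \label{prop:GoodF}
If all internal vertices of $T$ are good, then \eqref{eq:F} holds.
\end{prop}

\begin{proof}
For a star there is nothing to prove. Otherwise cut $T$ at an edge $e$ with
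two internal ends, and give the two new leaves the modules $C_e^*$ and
$C_e$. Let $Q$ and $Q'$ be the sets of internal vertices of the two halves.
Regard the models of the halves as varieties $Y \subseteq M$ and
$Y' \subseteq M'$ of equivariant maps out of and into $C_e$. The modules at
both ends of $e$ are direct summands of $C_e \cong C_e^*$, so
\[ \CV(T)=Y \cdot Y', \qquad \CV(\flat_Q T)=Y \cdot M', \qquad
\CV(\flat_{Q'} T)=M \cdot Y'. \]
Proposition \ref{prop:Branch} and Theorem \ref{thm:YY} give
$I(\CV(T))=I(\CV(\flat_Q T))+I(\CV(\flat_{Q'} T))$. With the inherited
bonds, all internal vertices of these two trees are good. Also
$\flat_q \flat_Q T=\flat_q T$ for $q \in Q$, and likewise for $Q'$. So we
are done by induction on the number of internal vertices.
\end{proof}

\begin{prop} \label{prop:MultFree}
If $V_q$ is multiplicity-free, then $q$ is good.
\end{prop}

\begin{proof}
The parameter space of $X_q$ contains each $C_{e,\omega}$ at most once.
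So $K[X_q]$ embeds equivariantly in the multigraded algebra
$\bigotimes_{e,\omega} K[C_{e,\omega}]$. In each multidegree the
$U$-invariants of this algebra form a line. A multidegree that occurs in
$K[X_q]_d$ is a sum of $d$ multidegrees that occur in $K[X_q]_1$. Its line
is therefore spanned by a product of $d$ elements of $K[X_q]_1^U$. These
elements lift to $E_q^U$, since $E_q$ is semisimple.
\end{proof}

\begin{prop} \label{prop:Koszul}
Write $E,\rho,D$ for $E_q,\rho_q,D_q$, and put $S:=K[W_q]$ and
$I:=I(X_q)$. Let $N_d$ be the kernel of $E^{\otimes d} \to S_d$.
\begin{enumerate}
\item If $p>\rho D$, then $N_d$ and $I_d$ are good, and $q$ is good.
\item If $p>2\max(\rho,1)D$, then the natural maps
\[ \bigoplus_{i=1}^{d-1} E^{\otimes (i-1)} \otimes \Lambda^2 E \otimes
E^{\otimes (d-i-1)} \to N_d \quad \text{and} \quad
E^{\otimes (d-D)} \otimes I_D \to I_d \]
are good surjections, the second for $d \geq D$.
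\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M$ be $S$ or $I$. We prove by induction on $d$ that $M_d$ is good;
this is clear for $d=0$. For $d \geq 1$ consider the Koszul complex
$F_j:=\Lambda^j E \otimes M_{d-j}$, whose homology is $\Tor_j^S(M,K)_d$.
Since $D \geq 2$ we have $\rho \leq p-2$. The induction hypothesis and
Lemma \ref{lm:gfd} give
\[ \gfd F_j \leq \rho \lfloor j/p \rfloor \leq \max(0,j-2)
\qquad (j \geq 1). \]

For $M=S$ the complex is exact. Lemma \ref{lm:Complex}, applied to
$(F_{j+1})_{j \geq 0}$, shows that the kernel of
$E \otimes S_{d-1} \to S_d$ is good. So this map is a good surjection, and
by induction so is $E^{\otimes d} \to S_d$.

For $M=I$ we have $H_j(F)=\Tor_{j+1}^S(S/I,K)_d$, which is zero unless
$d \leq D(j+1)$. By Lemma \ref{lm:gfd},
\begin{equation} \label{eq:Slope}
\gfd H_j(F) \leq \rho D(j+1)/p<j+1.
\end{equation}
So $H_0(F)$ is good, and the image of $F_1 \to F_0$ is good by Lemma
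\ref{lm:Complex}. Hence $I_d$ is good, and both maps
$E^{\otimes d} \to S_d \to K[X_q]_d$ are good surjections.

(2) Now $\rho \leq p-3$, so $\gfd F_j \leq \max(0,j-3)$. Let $N_d'$ be the
kernel of $E \otimes S_{d-1} \to S_d$. Take $M=S$ and apply Lemma
\ref{lm:Complex} to $(F_{j+2})_{j \geq 0}$. It shows that
$\Lambda^2 E \otimes S_{d-2} \to N_d'$ is a good surjection, and hence so
is $\Lambda^2 E \otimes E^{\otimes (d-2)} \to N_d'$. The first claim now
follows by induction on $d$, by lifting $U$-invariants in the exact
sequence $0 \to E \otimes N_{d-1} \to N_d \to N_d' \to 0$.

For $M=I$, the first inequality in \eqref{eq:Slope} now gives
$\gfd H_j(F) \leq j-1$ for $j \geq 1$. So $H_1(F)$ is good. The image of
$F_2 \to F_1$ is good by Lemma \ref{lm:Complex} applied to
$(F_{j+1})_{j \geq 0}$. Hence $E \otimes I_{d-1} \to I_d$ has a good
kernel. It is surjective for $d>D$, and the second claim follows.
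\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Local}]
Part (1) follows from Propositions \ref{prop:GoodF}, \ref{prop:MultFree}
and \ref{prop:Koszul}(1).

For (2) it then suffices to show that $I(\CV(\flat_q T))$ is generated by
the listed polynomials that belong to $q$ and to its edges. These do vanish
on $\CV(\flat_q T)$. Let $\mathcal{E}$ consist of all edges at $q$, and let
the $L_e$ be the leaf modules of $\flat_q T$. Keep the notation of
Proposition \ref{prop:Koszul}, and put $\cF(M):=(M \otimes P)^{H_q}$. This
functor is left exact and sends good surjections to surjections. The degree
$d$ part of $I(\CV(\flat_q T))$ is the preimage of $\cF(I_d)$ under
$K[Z]_d \to \cF(S_d)$.

Since $p$ is odd, $\Lambda^2 E$ is the direct summand of $E \otimes E$ on
which the transposition acts as $-1$. So by Proposition \ref{prop:Koszul},
$\cF(S_d)$ is the space of coinvariants of the symmetric group $\fS_d$ in
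$\cF(E^{\otimes d})$. By Lemma \ref{lm:Leaves}, the map
$K[Z]_d \to \cF(S_d)$ is then surjective, and its kernel lies in the ideal
of the minors (a). It remains to generate $\cF(I)$.

Let $d \leq D$. Polynomial modules of degree $d<p$ are semisimple, so $I_d$
is a direct summand of $E^{\otimes d}$. For a direct summand $M$ of
$E^{\otimes d}$, an element $f \in M$ and maps $\psi=(\psi_e)$ as in (b),
let $f^\psi \in \cF(M)$ be the $M$-valued polynomial map
$(\phi_e) \mapsto f \circ \bigotimes_e \psi_e \phi_e$. We claim that these
elements span $\cF(M)$. Equivariant projections respect the construction,
so we may take $M=E^{\otimes d}$. By the proof of Lemma \ref{lm:Leaves} we
may then treat each map \eqref{eq:FFT} separately. There $s<p$, so
Schur--Weyl duality holds in its classical form. The constituents of
$(L^*)^{\otimes s}$ with more than $\dim C$ rows lie in the kernel, and the
others lie in the sum of the spaces $(\psi^* C^*)^{\otimes s}$. This proves
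the claim. For $M=I_d$ it says that $\cF(I_d)$ lies in the ideal generated
by the images of the polynomials (b).

Finally let $d>D$. The map
\[ (Z^*)^{\otimes (d-D)} \otimes \cF(M) \to
\cF(E^{\otimes (d-D)} \otimes M) \]
is surjective for $M=E^{\otimes D}$ by Lemma \ref{lm:Leaves}, and hence
also for the direct summand $M=I_D$. By Proposition \ref{prop:Koszul}(2)
the target then maps onto $\cF(I_d)$. So $\cF(I_d)$ is spanned by multiples
of elements of $\cF(I_D)$.
\end{proof}

We now drop the assumption that $p \nmid |G|$.

\begin{lm} \label{lm:Modular}
Suppose that all internal vertices of $T$ have fewer than $p$ states. Let
$G_0$ be the subgroup that fixes all these states, and let $T'$ be the
$G/G_0$-spaced tree with $V_x^{G_0}$ at each vertex $x$. Then
$p \nmid |G/G_0|$, and \eqref{eq:F} for $T'$ implies \eqref{eq:F} for $T$.
\end{lm}

\begin{proof}
The group $G/G_0$ embeds in a product of symmetric groups of degree less
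than $p$. Clearly $\CV(T)=\CV(T')$. If a leaf $x$ is adjacent to $q$, then
the tensors in $\CV(\flat_q T)$ have their $x$-th factor in $V_x^{G_0}$. So
the right-hand side of \eqref{eq:F}, taken in $K[L(T)]$, contains the
linear equations of $L(T')$.

It now suffices to extend each $f \in I(\CV(\flat_q T'))$ to an element of
$I(\CV(\flat_q T))$. Let $L_e' \subseteq L_e$ be the leaf modules of these
two stars. Choose linear maps $\pi_e \colon L_e \to L_e'$ whose
restrictions to $L_e^{G_0}$ are equivariant projections. Then
$\bigotimes_e \pi_e$ maps $\CV(\flat_q T)$ into $\CV(\flat_q T')$, and
$f \circ \bigotimes_e \pi_e$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Uniform}]
By Lemma \ref{lm:Modular} we may assume that $p \nmid |G|$. The smallest
bonds have dimension at most $2k$ and multiplicities at most $k$, so
$\max(\rho_q,1) \leq mk$. The variety $X_q$ is parameterised by at most
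$(2k)^m$ forms of degree at most $m$ in at most $2mk^2$ variables. So the
ideal of the graph of this parameterisation is generated in degree at most
$m$, in at most $n$ variables. By Dub\'e's theorem \cite{Du}, such an ideal
has, for any term order and over any field, a Gr\"obner basis in degrees at
most
\[ 2(m^2/2+m)^{2^{n-1}} \leq 2m^{2^n}. \]
An elimination order gives $D_q \leq 2m^{2^n}$. Hence
$p>2\max(\rho_q,1)D_q$, and Theorem \ref{thm:Local} applies.
\end{proof}

\section{Two states} \label{sec:Two}

For two states the highest weight vectors can be listed. In characteristic
zero the corresponding decomposition was found by Raicu \cite{Ra}, who also
uses edge-coloured graphs. Our coordinates are close to those of
\cite{MOZ}.

\begin{prop} \label{prop:Secant}
Let $p$ be odd, let $X \subseteq (K^2)^{\otimes m}$ be the closure of the
set of tensors of rank at most two, and let $E$ be the dual of
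$(K^2)^{\otimes m}$. Then $E^{\otimes d} \to K[X]_d$ is a good surjection
of $\GL_2^m$-modules.
\end{prop}

\begin{proof}
Let $\xi_0,\xi_1$ be the coordinates on $K^2$, and let $U$ fix $\xi_0$ in
each factor. The tensors
$x\bigotimes_i (1,\alpha_i)+y\bigotimes_i (1,\beta_i)$ are dense in $X$.
Their coordinates are
\[ t_J=x\prod_{i \in J}\alpha_i+y\prod_{i \in J}\beta_i,
\qquad J \subseteq \{1,\ldots,m\}. \]
Let $f \in K[X]_d^U$ be a non-zero weight vector. It is homogeneous of some
degree $l_i$ in $(\alpha_i,\beta_i)$, and invariant under adding the same
constant to $\alpha_i$ and $\beta_i$. So $f=z^l F(x,y)$, where
$z_i:=\beta_i-\alpha_i$ and $F$ is a form of degree $d$.

Let $\epsilon \in \{0,1\}$ be the parity of $|l|:=\sum_i l_i$. Exchanging
the two summands gives $F(y,x)=(-1)^\epsilon F(x,y)$. Hence
\[ f=\sum_j c_j\, z^l (y-x)^\epsilon (xy)^j (x+y)^{d-\epsilon-2j}. \]
We claim that $c_j \neq 0$ implies
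\begin{equation} \label{eq:Ineq}
\max_i l_i \leq j \quad \text{and} \quad 2j+\epsilon \leq |l|.
\end{equation}
In each monomial of a polynomial in the $t_J$, the exponent of $\alpha_i$
is at most that of $x$. So $x^{l_i}$ divides $F$, which gives the first
inequality. For the second, substitute $x=1-\tau^{-1}$, $y=\tau^{-1}$,
$\alpha_i=0$ and $\beta_i=\tau$. All $t_J$ become polynomials in $\tau$,
while the $j$-th term of $f$ has order exactly $|l|-\epsilon-2j$ at
$\tau=0$.

Since $x+y=t_\emptyset$ comes from $E^U$, it remains to lift
$z^l(y-x)^\epsilon(xy)^j$ to a $U$-invariant in
$E^{\otimes (2j+\epsilon)}$ whenever $j \geq 1$ and \eqref{eq:Ineq} holds.
Take a path with $2j+\epsilon$ vertices, so with $r:=2j+\epsilon-1$ edges.
We have $r \leq |l|$ and $l_i \leq j=\lceil r/2 \rceil$. So the edges can
be coloured with $1,\ldots,m$ in such a way that adjacent edges have
different colours and colour $i$ is used at most $l_i$ times. The path is
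bipartite, with parts of sizes $j$ and $j+\epsilon$. Add edges between the
parts, allowing parallel edges, until colour $i$ forms a matching of size
exactly $l_i$.

Identify the positions in a tensor power with the vertices of this graph.
For each $i$ form a $U$-invariant tensor by placing
$\xi_0 \otimes \xi_1-\xi_1 \otimes \xi_0$ on each edge of colour $i$, with
the first factor in the part of size $j$, and $\xi_0$ on each remaining
vertex. The product of these $m$ tensors lies in
$E^{\otimes (2j+\epsilon)}$. Its image in $K[X]$ is a sum over the ways of
assigning one of the two summands to each vertex. A term vanishes if the
two ends of an edge get the same summand. Since the graph is connected,
exactly two terms remain, and their sum is
\[ z^l(xy)^j\bigl(y^\epsilon+(-1)^\epsilon x^\epsilon\bigr). \]
As $p$ is odd, this is a non-zero multiple of the required element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Two}]
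Let $p$ be odd. By Lemma \ref{lm:Modular} we may assume that
$p \nmid |G|$. If $V_q$ is not multiplicity-free, then it is the trivial
module $K^2$. In that case each $C_e^G$ with $e \ni q$ has dimension two,
and $X_q \subseteq \bigotimes_e C_e^G$ is the variety of Proposition
\ref{prop:Secant}. Together with Proposition \ref{prop:MultFree} this shows
that all internal vertices are good, so Proposition \ref{prop:GoodF}
applies.

For $p=2$ let $G=\{1,g\}$, and let $T$ be a path with the modules
$KG,K,KG,K,KG$. The invariant $\sigma:=1+g \in KG$ pairs to $2=0$ with
itself, so $\CV(T)=\{0\}$. But $\sigma \otimes \sigma$ lies in the models
of all three flattenings.
\end{proof}

\section{Abelian groups and inseparability} \label{sec:Abelian}

For an abelian group, an orbit of states contributes a monomial
parameterisation \cite{SS}. We use repeated doubling to make such a
parameterisation inseparable with few states.

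\begin{lm} \label{lm:Cells}
There exist a prime $\ell \neq p$ with $\ell=O(\log^2 p)$ and sets
$S_1,S_2,S_3 \subseteq \ZZ/\ell$ with $0 \in S_3$ and
$S_3-S_3 \neq \ZZ/\ell$ that have the following properties. Call
$(g,h) \in S_1 \times S_2$ a \emph{cell} if $g+h \in S_3$. In the field of
rational functions in variables $\alpha_g,\beta_h,\gamma_l$, indexed by
$S_1$, $S_2$ and $S_3 \setminus \{0\}$, put
$w_{gh}:=\alpha_g\beta_h\gamma_{g+h}$ for each cell with $g+h \neq 0$.
Then:
\begin{enumerate}
\item the cells with $g+h=0$ are $(0,0)$ and $(1,-1)$;
\item the $p$-th power of $\theta:=\alpha_0\beta_0/(\alpha_1\beta_{-1})$ is
a Laurent monomial in the $w_{gh}$;
\item there is a $K$-derivation $\partial$ with $\partial\theta=\theta$
that kills all $w_{gh}$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose integers $1=n_0,n_1,\ldots,n_t=p$ with
$n_j \in \{2n_{j-1},n_{j-1}+1\}$ and $t \leq 2\log_2 p$. Put
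$P_0:=\{0,1\}$ and $P_j:=\{0,1,n_{j-1},n_j\}$, and let
\[ (R_1,\ldots,R_s):=(P_0,\ldots,P_t,\{0,p\},P_t,\ldots,P_0,P_0),
\qquad s=2t+4. \]
Read indices modulo $s$. We choose $\ell$ and
$o_1,\ldots,o_s \in \ZZ/\ell$ such that:
\begin{enumerate}
\item[(i)] reduction modulo $\ell$ is injective on each set $R_a+R_{a+1}$;
\item[(ii)] for $i$ odd, $j$ even and $\{i,j\} \neq \{a,a+1\}$, the sets
$o_i+o_j+R_i+R_j$ and $o_a+o_{a+1}+R_a+R_{a+1}$ are disjoint.
\end{enumerate}
Condition (i) asks that $\ell$ divide none of $O(s)$ positive integers,
each at most $2p \leq 2^s$. One of them is $p$, and their product is
$\exp(O(s^2))$. The product of the primes between $X$ and $2X$ grows
exponentially in $X$. So for every sufficiently large constant $C$ there is
a suitable $\ell$ between $Cs^2$ and $2Cs^2$.

Each instance of (ii) forbids $O(1)$ values of a non-zero linear form in
the $o_i$ with coefficients $0,\pm 1$, and each $o_i$ occurs in $O(s^2)$
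instances. So for large $C$ we can choose the $o_i$ one at a time. By
translating the odd and the even offsets separately, we arrange that
$o_1=0$ and $o_s=-1$. Put
\begin{gather*}
S_1:=\bigcup_{i \text{ odd}}(o_i+R_i), \qquad
S_2:=\bigcup_{i \text{ even}}(o_i+R_i),\\
S_3:=\{0\} \cup \bigcup_{a=1}^{s-1}(o_a+o_{a+1}+R_a+R_{a+1}).
\end{gather*}
These unions are disjoint by (ii). Since $|S_3|=O(s)$, we have
$S_3-S_3 \neq \ZZ/\ell$ for large $C$. By (i) and (ii), the cells are the
pairs formed from $o_a+R_a$ and $o_{a+1}+R_{a+1}$ with $1 \leq a<s$,
together with $(0,0)$ and $(1,-1)$. This proves (1).

For (2), work additively in the group of Laurent monomials modulo the
$w_{gh}$. For $r \in R_i$ let $\nu_i(r)$ be the class of the variable
attached to $o_i+r$. If $1 \leq i<s$ and two elements of $R_i$ have the
same difference as two elements of $R_{i+1}$, then the corresponding
differences of $\nu_i$ and of $\nu_{i+1}$ are equal. Put
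$\sigma:=\nu_1(1)-\nu_1(0)$. Since $n_j-n_{j-1} \in \{1,n_{j-1}\}$,
induction gives $\nu_i(r)-\nu_i(0)=r\sigma$ for $i \leq t+2$. In the same
way, $\nu_i(r)-\nu_i(0)=r\sigma'$ for $i \geq t+2$, where
$\sigma':=\nu_s(1)-\nu_s(0)$. As $R_{t+2}=\{0,p\}$, we get
$p\sigma=p\sigma'$. The class of $\theta$ is $\sigma'-\sigma$, so (2)
follows.

For (3), we assign weights in $\ZZ/p$ to the variables, and let $\partial$
multiply each variable by its weight. The variable attached to $o_i+r$ gets
weight $0$ if $i \leq t+2$ and weight $r$ if $i \geq t+2$. These rules
agree for $i=t+2$. The variable $\gamma_l$ with $l=o_a+o_{a+1}+r$ and
$r \in R_a+R_{a+1}$ gets weight $0$ if $a<t+2$ and weight $-r$ otherwise.
Then each $w_{gh}$ has weight $0$, and $\theta$ has weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fail}(1)]
Let $G:=(\ZZ/\ell)^2$. Write its character group as $A_1 \oplus A_2$ with
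$A_j=\ZZ/\ell$, and write $K_\chi$ for the one-dimensional module with
character $\chi$. Let $\Sigma_i$ be the union of the copies of $S_i$ in
$A_1$ and in $A_2$. Choose $\chi \in A_1$ outside $\Sigma_3-\Sigma_3$.

Let $T$ have adjacent internal vertices $q$ and $u$, with leaves $1,2$ at
$q$ and leaves $3,4$ at $u$. The set of states at $q$ and at $u$ is
$G/G_1 \sqcup G/G_2$, where $G_j$ is the common kernel of the characters in
$A_j$. It has $2\ell$ elements. At the leaves put
\begin{gather*}
V_1:=\bigoplus_{g \in \Sigma_1} K_g, \qquad
V_2:=\bigoplus_{h \in \Sigma_2} K_h,\\
V_3:=K_{-\chi} \oplus \bigoplus_{l \in \Sigma_3 \setminus \{0\}} K_{-l},
\qquad V_4:=K_0 \oplus K_\chi^{\oplus 2}.
\end{gather*}
The model of a star with these states is the closure of the set of sums
$y_1+y_2$, where $y_j$ is the $G$-invariant part of a pure tensor whose
factors involve only characters in $A_j$.

Let $Z \subseteq L(T)^G$ be the sum of the blocks
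$(V_1 \otimes V_2)_l \otimes (V_3 \otimes V_4)_{-l}$ with
$l \in \Sigma_3$. By the choice of $\chi$, the second factor has dimension
one for $l \neq 0$, and it equals $K_{-\chi} \otimes K_\chi^{\oplus 2}$ for
$l=0$. So a point of $Z$ is a triple $(w,a,a')$. Here $w$ consists of two
copies of the coordinates $w_{gh}$, and $a=(a_0,a_1,a_2)$ and $a'$ are the
two columns of the block $l=0$. The entry $a_0$ belongs to the cell
$(0,0)$, and $a_j$ belongs to the cell $(1,-1)$ in $A_j$.

The projection onto $Z$ can be performed on $V_1 \otimes V_2$ or on
$V_3 \otimes V_4$. Hence it maps $\CV(\flat_q T)$ and $\CV(\flat_u T)$ onto
their intersections $Z_q$ and $Z_u$ with $Z$. From the description of star
models we read off the following. The variety $Z_u$ consists of all
$(w,a,a')$ with $a$ and $a'$ linearly dependent, because only $y_1$
contributes to the block $l=0$. The variety $Z_q$ is parameterised by two
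copies of the monomials $w_{gh}$ of Lemma \ref{lm:Cells} and by
\[ a_0=\theta_1 a_1+\theta_2 a_2, \qquad
a_0'=\theta_1 a_1'+\theta_2 a_2', \]
where $\theta_1,\theta_2$ are the two copies of $\theta$ and
$a_1,a_2,a_1',a_2'$ are free.

Write $\theta_1^p$ and $\theta_2^p$ as Laurent monomials in $w$, let
$\mu(w)$ be a monomial that clears their denominators, and put
\[ F(w,a,a'):=\mu(w)\bigl(a_0^{p-1}a_0'-\theta_1^p a_1^{p-1}a_1'
-\theta_2^p a_2^{p-1}a_2'\bigr). \]
On $Z_q$ we have $F(w,a,a)=\mu\,(a_0-\theta_1a_1-\theta_2a_2)^p=0$. So $F$
vanishes on $Z_q \cap Z_u$, and it defines an element of $I(\CV(T))$.

Suppose that \eqref{eq:F} holds. Restricting to $Z$, we get $F=F_q+F_u$
with $F_q \in I(Z_q)$ and $F_u \in I(Z_u)$. Both varieties are stable under
scaling $a$ and $a'$ separately, so we may assume that $F_q$ and $F_u$ have
degree $p-1$ in $a$ and degree $1$ in $a'$. Write
$F_q=\sum_{i=0}^2 h_i(w,a)a_i'$. Since $F_u(w,a,a)=0$, the coefficient of
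$a_0^{p-1}$ in $h_0$ is $\mu(w)$.

Now work in the field of rational functions in the parameters of $Z_q$.
There $F_q$ vanishes, and its coefficient of $a_1'$ gives
$h_0\theta_1+h_1=0$. Let $\partial_j$ be the derivation $\partial$ in the
$j$-th copy of the variables, divided by $\theta_j a_j$. It kills $w$,
$a_1$, $a_2$ and $\theta_{3-j}$, and $\partial_j a_0=1$. So
$\partial_1-\partial_2$ kills $h_0$ and $h_1$, but not $\theta_1$. It
follows that $h_0=0$ in this field. On the other hand,
$\partial_1^{p-1}h_0=(p-1)!\,\mu(w) \neq 0$. This is a contradiction.
\end{proof}

\begin{re}
In this example all multiplicities in $V_q$ and $V_u$ are at most two, and
$\rho_q=\rho_u=3$. So no bound in terms of $\rho_q$ alone can replace the
one in Theorem \ref{thm:Local}.

To obtain leaves with invariant non-degenerate symmetric forms, as in
\cite{DK}, replace each $V_i$ by $V_i \oplus V_i^*$. The identity still
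fails. Otherwise we could pull $F$ back along the projections onto the
$V_i$, decompose it, and restrict again.
\end{re}

\section{The general Markov model in small characteristic}
\label{sec:Markov}

Let $d$ be as in Theorem \ref{thm:Fail}(2). A tensor
$\phi \in (K^d)^{\otimes d}$ can be viewed as a $d \times d^{d-1}$-matrix
$\phi_{(i)}$ in $d$ ways. In characteristic zero, the maximal minors of
these matrices generate a prime ideal \cite{LW}. We exhibit an extra
equation in characteristic $p$, and then transplant it into a model with
the same number of states at all vertices.

\begin{lm} \label{lm:Extra}
There is a form $f$ of degree $d$ on $(K^d)^{\otimes d}$ that vanishes
whenever all $\phi_{(i)}$ have rank less than $d$, but that is not a linear
combination of their maximal minors.
\end{lm}

\begin{proof}
Consider the monomials $\prod_{j=1}^d \phi_{\sigma_1(j),\ldots,\sigma_d(j)}$
with $\sigma_i \in \fS_d$. Over $\ZZ$ they span a weight space $\Lambda$,
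which is the module of coinvariants $(\ZZ[\fS_d]^{\otimes d})_{\fS_d}$. The
maximal minors of this weight are obtained by antisymmetrising over one
$\sigma_i$. So the quotient of $\Lambda$ by these minors is
$(N^{\otimes d})_{\fS_d}$, where $N$ is the lattice defined by
\[ 0 \to \mathrm{sgn} \to \ZZ[\fS_d] \to N \to 0. \]
The torsion subgroup of this quotient is the Tate cohomology group
$\hat H^{-1}(\fS_d,N^{\otimes d})$. Shifting dimension $d$ times
\cite[VI.5]{Br} identifies it with
$H^{d-1}(\fS_d,\mathrm{sgn}^{\otimes d})$.

This group has order divisible by $p$. For $p=2$ it is $H^3(\fS_4,\ZZ)$,
the Schur multiplier of $\fS_4$, which is $\ZZ/2$. For odd $p$, its
$p$-part consists of the elements of
$H^{p-1}(\ZZ/p,\mathrm{sgn})=\ZZ/p$ that are fixed by the normaliser of
the Sylow subgroup \cite[III.10]{Br}. A generator of $(\ZZ/p)^\times$ is an
odd permutation of $\ZZ/p$, and its $(p-1)/2$-th power is $-1$. So it acts
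trivially on this cohomology group.

The torsion subgroup is a direct summand, so there is an $f \in \Lambda$
whose class is torsion and not divisible by $p$. The reduction of $f$ is
then not in the span of the minors. The tensors for which all $\phi_{(i)}$
have rank less than $d$ are those that lie in a tensor product of
hyperplanes. They have a polynomial parameterisation over $\ZZ$ on which
the minors vanish identically. A non-zero multiple of $f$ vanishes on this
parameterisation, and hence so does $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fail}(2)]
Start with a trivalent tree $T_0$ with leaves $u_1,\ldots,u_d$. Attach to
each $u_i$ a leaf $x_i$ and a vertex $v_i$, and attach two leaves to $v_i$.
Put $K^k$, with basis $e_1,\ldots,e_k$, at every vertex, and call the
result $T$. Then $L(T)=\bigotimes_i (A_i \otimes V_{x_i})$, where
$A_i=K^k \otimes K^k$ belongs to the two leaves at $v_i$. Put $r:=k-d+1$,
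and define
\begin{gather*}
w:=\sum_{j=1}^{r} e_2 \otimes e_j \otimes e_j, \qquad
\iota(v):=e_1 \otimes v \otimes e_k \quad (v \in K^d \subseteq K^k),\\
\Psi(\phi):=w^{\otimes d}+\iota^{\otimes d}(\phi) \in L(T).
\end{gather*}

We first construct an equation of $\CV(T)$. For $\Psi \in L(T)$ and
$j \leq r$, let $y_{ij} \in A_i$ be the contraction of $\Psi$ with $e_j^*$
at $x_i$ and with $e_2^* \otimes e_1^* \otimes e_1^*$ in all other triples
of leaves. Let $\delta_i$ be the $r \times r$-determinant of the
coefficients of the vectors $e_2 \otimes e_{j'}$, $j' \leq r$, in the
$y_{ij}$. Where $\delta_i \neq 0$, the $y_{ij}$ can replace these vectors
in the standard basis of $A_i$. Let $\pi_i \colon A_i \to K^d$ send
$e_1 \otimes e_j$ to $e_j$ for $j \leq d$, and kill the other vectors of
this new basis. Put
\[ \pi(\Psi):=\Bigl(\bigotimes_i (\pi_i \otimes e_k^*)\Bigr)\Psi. \]
This is a regular map on the open set where all $\delta_i$ are non-zero.
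At $\Psi(\phi)$ we have $y_{ij}=e_2 \otimes e_j$, $\delta_i=1$ and
$\pi(\Psi(\phi))=\phi$.

Let $\Psi \in \CV(T)$ lie in this open set. Viewed as a linear map into
$A_i$, it has an image of dimension at most $k$. This image contains the
$r$ independent vectors $y_{ij}$, which $\pi_i$ kills. So
$\pi(\Psi)_{(i)}$ has rank at most $k-r=d-1$. Hence, for large $N$,
\[ F:=(\delta_1 \cdots \delta_d)^N \cdot (f \circ \pi) \]
is a polynomial in $I(\CV(T))$ with $F(\Psi(\phi))=f(\phi)$.

Suppose that $F=\sum_q F_q$ with $F_q \in I(\CV(\flat_q T))$. Let $f_q$ be
the degree $d$ part of $F_q(\Psi(\phi))$, so that $f=\sum_q f_q$.

Let $q$ be an internal vertex of $T_0$. If $\phi$ has at most $d$ non-zero
coordinates, then $\Psi(\phi)$ has rank at most $d+1 \leq k$ as a
three-way tensor for $\flat_q T$. So $F_q(\Psi(\phi))$ vanishes on all
coordinate subspaces of dimension $d$, and $f_q=0$.

Now let $q$ be $u_i$ or $v_i$, and suppose that the columns of
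$\phi_{(i)}$ lie in the span of $d-1$ vectors $z_1,\ldots,z_{d-1}$. The
image of $\Psi(\phi)$ in $A_i \otimes V_{x_i}$ then lies in the span of the
$k$ pure tensors $e_2 \otimes e_j \otimes e_j$ with $j \leq r$ and
$e_1 \otimes z_j \otimes e_k$ with $j<d$. Hence
$\Psi(\phi) \in \CV(\flat_q T)$. So $f_q$ vanishes whenever $\phi_{(i)}$
has rank less than $d$, and it is therefore a linear combination of the
maximal minors of $\phi_{(i)}$.

Thus $f$ is a linear combination of maximal minors, which contradicts Lemma
\ref{lm:Extra}.
\end{proof}

\end{document}
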